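\documentclass[11pt,leqno]{amsart}

\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{introcorollary}[introtheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^2}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rc}{rc}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\Tr}{Tr}
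\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\id}{id}

\begin{document}
\title[Dynamical comparison on Villadsen algebras]{Dynamical strict comparison for actions of infinite groups on Villadsen algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every countably infinite group acts on a simple unital AH-algebra of arbitrarily prescribed radius of comparison in such a way that the dynamical radius of comparison is zero.
This solves a problem of Asadi-Vasfi and Phillips, who asked whether there is any such example with positive radius of comparison and an amenable acting group.
More precisely, for every countable group $G$ and every $\rho\in(0,\infty]$, we construct one action whose restriction to each subgroup $H\subset G$ has dynamical radius of comparison $\rho/|H|$.
The construction replaces the point evaluations in Villadsen's inductive system by equivariant maps between subshifts of proper colourings.
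\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
A complex vector bundle over a compact space embeds into any other bundle whose rank exceeds its own by half the dimension of the space, and characteristic classes show that such a gap is needed in general.
Villadsen \cite{Villadsen} discovered that this obstruction can survive in simple inductive limits.
Its size is measured by Toms' \emph{radius of comparison} $\rc(A)$ \cite{Toms06}, the least gap between the ranks of two positive elements that forces one to be Cuntz subequivalent to the other.
For simple unital $C^*$-algebras, a positive radius of comparison rules out $\mathcal Z$-stability \cite{Rordam04}.

When a discrete group $G$ acts on $A$, there is a more generous way to compare positive elements: one may also split an element into direct summands and translate each of them separately.
This idea underlies dynamical comparison for actions on compact spaces \cite{Kerr} and the dynamical Cuntz semigroup of Bosa--Perera--Wu--Zacharias \cite{BPWZ}.
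Asadi-Vasfi and Phillips \cite{AVP} study the corresponding \emph{dynamical radius of comparison} $\rc(A,\alpha)$ (see Definition \ref{def-rc}).
In \cite[Problem 10.1]{AVP}, they ask whether there are a stably finite simple unital $C^*$-algebra $A$, a discrete amenable group $G$ and an action $\alpha$ of $G$ on $A$ with
\[\rc(A)>0\quad\text{and}\quad\rc(A,\alpha)=0.\]

We answer this question affirmatively. In fact, every countably infinite group occurs, amenable or not, and so does every value of $\rc(A)$.
In the following statement, $\rho/|H|$ means $0$ whenever $H$ is infinite, even if $\rho=\infty$.

\begin{introtheorem}[Theorem \ref{thm-main}]\label{thmA}
Let $G$ be a countable group and let $\rho\in(0,\infty]$.
There is a simple unital AH-algebra $A$ with an action $\alpha$ of $G$, admitting an invariant tracial state, such that
\[\rc(A,\alpha|_H)=\frac{\rho}{|H|}\]
for every subgroup $H\subset G$.
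In particular, $\rc(A)=\rho$, and $\rc(A,\alpha)=0$ if $G$ is infinite.
\end{introtheorem}

The closest precedent known to us concerns finite groups and crossed products.
Asadi-Vasfi--Golestani--Phillips \cite{AGP} proved that $\rc(A\rtimes G)\leq\rc(A)/|G|$ for finite group actions with the weak tracial Rokhlin property, and they built a $\Z/2$-action on a Villadsen algebra for which both sides are equal and positive.
Our upper bounds come from the same source as the estimates of the radius of comparison by mean dimension (see \cite{Niu}): stacking the levels of a tall tower multiplies a gap in rank, while the dimension of the base stays the same.

The difficulty lies in having such towers on a \emph{simple} algebra.
Villadsen obtains simplicity from evaluations at finite, nearly dense sets of points.
For a group without finite quotients, every finite invariant set consists of fixed points, and these cannot lie in tall towers.
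We therefore evaluate at points that depend equivariantly on a zero-dimensional parameter, namely on a proper colouring of a Cayley graph of $G$.
Proposition \ref{prop-planting} provides enough such maps.
It combines the greedy algorithm of Borel combinatorics \cite{KST} with the device of writing a prescribed pattern along a sparse set, which is familiar from the study of strongly irreducible subshifts \cite{GTWZ}.

Our towers are tall but need not be F{\o}lner, so at first they only give comparison with respect to \emph{all} traces.
A Hahn--Banach argument (Proposition \ref{prop-invariant}) then shows that the invariant traces suffice.
This is why amenability plays no role.

Dynamical subequivalence implies Cuntz subequivalence in the crossed product, so the proof of Theorem \ref{thmA} also gives the following.

\begin{introcorollary}[Corollary \ref{cor-crossed}]\label{corB}
In the situation of Theorem \ref{thmA}, let $H\subset G$ be infinite.
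If $a,b\in M_\infty(A)_+$ satisfy $d_\tau(a)<d_\tau(b)$ for all tracial states $\tau$ on $A\rtimes_rH$, then $a$ is Cuntz subequivalent to $b$ over $A\rtimes_rH$.
\end{introcorollary}

\section{Subshifts of proper colourings}\label{sec-colourings}
Throughout, $G$ is a countable group with neutral element $e$.
We call a subset $S\subset G$ \emph{admissible} if it is finite, symmetric and does not contain $e$.
Two elements $g,h\in G$ are \emph{$S$-adjacent} if $g^{-1}h\in S$.

\begin{definition}
For an admissible set $S$, we write
\[K(S)\coloneqq\left\{x\in\{0,\dotsc,|S|\}^G\,\middle|\,x(gs)\neq x(g)\text{ for all }g\in G,\ s\in S\right\}\]
for the space of proper colourings.
We equip it with the shift action $(g\cdot x)(h)=x(g^{-1}h)$.
\end{definition}

The space $K(S)$ is compact, metrizable and totally disconnected.

\begin{lemma}\label{lem-measure}
The space $K(S)$ carries a $G$-invariant Borel probability measure.
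In particular, it is non-empty.
\end{lemma}
\begin{proof}
Label the elements of $G$ by independent random numbers, uniformly distributed in $[0,1]$.
Almost surely, the labels are distinct.
The expected number of $S$-paths with $n$ edges that start at a given element and have decreasing labels is at most $|S|^n/(n+1)!$.
Hence there is almost surely no infinite path with decreasing labels.
We can thus recursively give each $g\in G$ the least colour that is not used by its $S$-neighbours of smaller label.
The law of the resulting colouring is invariant.
\end{proof}

We will use a continuous version of this procedure.
Let $S\subset T$ be admissible, let $x\in K(T)$, and suppose that some subset of $G$ has already been coloured by $\{0,\dotsc,|S|\}$ in such a way that $S$-adjacent elements have different colours.
The \emph{greedy extension along $x$} proceeds in rounds $j=0,\dotsc,|T|$.
In round $j$, every uncoloured $g$ with $x(g)=j$ receives the least colour that does not yet appear on $gS$.
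No two elements treated in the same round are $S$-adjacent, so the outcome belongs to $K(S)$.

\begin{proposition}\label{prop-planting}
Let $S\subset T$ be admissible and let $W\subset G$ be a finite set with
\[W(S\cup\{e\})W^{-1}\subset T\cup\{e\}.\]
Then there is a finite set $\Psi$ of continuous equivariant maps $K(T)\to K(S)$ such that for all $x\in K(T)$ and $x'\in K(S)$, some $\psi\in\Psi$ satisfies $\psi(x)|_W=x'|_W$.
\end{proposition}
\begin{proof}
Fix a colour $i\in\{0,\dotsc,|T|\}$ and a pattern $P\in\{x'|_W\mid x'\in K(S)\}$, and let $x\in K(T)$.
If $g\neq h$ both lie in $x^{-1}(i)$, then $gW$ and $hW$ are disjoint and no element of $gW$ is $S$-adjacent to an element of $hW$.
Indeed, an equation $gws=hw'$ with $w,w'\in W$ and $s\in S\cup\{e\}$ would give $g^{-1}h\in T$.
Therefore,
\[gw\mapsto P(w)\qquad(g\in x^{-1}(i),\ w\in W)\]
is a well-defined partial colouring in which $S$-adjacent elements have different colours.
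Let $\psi_{i,P}(x)$ be its greedy extension along $x$.

As there are only finitely many rounds, $\psi_{i,P}(x)(g)$ is determined by the values $x(gh)$ for $h$ in a fixed finite set, by a rule that does not depend on $g$.
Thus $\psi_{i,P}$ is continuous and equivariant.
Since $\psi_{x(e),P}(x)|_W=P$, the set of all $\psi_{i,P}$ has the required property.
\end{proof}

The next proposition produces towers.
We formulate it so that it does not require the action on $K(T)$ to be free.

\begin{proposition}\label{prop-towers}
Let $T$ be admissible and let $F\subset G$ be a finite set with $e\in F$ and $FF^{-1}\subset T\cup\{e\}$.
Then there is a partition of $K(T)$ into (possibly empty) clopen sets $(U_g)_{g\in FF^{-1}}$ such that for every $x\in K(T)$, the set
\[I(x)\coloneqq\{g\in FF^{-1}\mid g\cdot x\in U_g\}\]
is either empty or has at least $|F|$ elements.
\end{proposition}
\begin{proof}
For $x\in K(T)$, we build a set $D(x)\subset G$ in rounds $j=0,\dotsc,|T|$.
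In round $j$, we add every $g\in x^{-1}(j)$ for which $gF$ is disjoint from $hF$ for all $h$ added in earlier rounds.
Distinct elements $g,h$ of the same colour satisfy $gF\cap hF=\emptyset$, because $g^{-1}h\notin FF^{-1}$.
Hence the sets $gF$ with $g\in D(x)$ are pairwise disjoint.
Whether or not $e$ was added, $F$ meets one of these sets, so that $D(x)\cap FF^{-1}\neq\emptyset$.
Moreover, we have $D(g\cdot x)=gD(x)$, and the condition $g\in D(x)$ depends on finitely many coordinates of $x$.

Order the set $FF^{-1}$ linearly, with the elements of $F^{-1}$ coming first.
Let $U_g$ be the set of all $x$ for which $g$ is the first element of $D(x)\cap FF^{-1}$.
These sets form a clopen partition.

Suppose that $g\in I(x)$.
Then $g\in D(g\cdot x)=gD(x)$, and thus $e\in D(x)$.
It follows that $f\in D(f\cdot x)$ for every $f\in F^{-1}$.
The set $D(f\cdot x)$ contains no other element $f'$ of $F^{-1}$, since $e\in fF\cap f'F$.
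This shows $f\cdot x\in U_f$, so that $F^{-1}\subset I(x)$.
\end{proof}

We conclude this section by applying the towers to Cuntz comparison.
For a $C^*$-algebra $B$, let $M_\infty(B)_+$ be the set of positive matrices over $B$.
We write $a\precsim b$ if $a=\lim_nv_nbv_n^*$ for some matrices $v_n$, and $a\sim b$ if $a\precsim b\precsim a$.
Ranks of matrix-valued functions are not normalized.
We need the following result of Toms.

\begin{theorem}[{\cite[Theorem 4.6]{Toms09}}]\label{thm-Toms}
Let $X$ be a compact metrizable space of finite covering dimension and let $a,b\in M_\infty(C(X))_+$.
If
\[\rank a(z)+\tfrac12\dim X\leq\rank b(z)\quad\text{for all }z\in X,\]
then $a\precsim b$.
\end{theorem}

In the situation of Proposition \ref{prop-towers}, let $Y$ be a compact metrizable space with the trivial action, and let $\alpha_g(a)(y,x)=a(y,g^{-1}\cdot x)$ be the induced action on matrix-valued functions on $Y\times K(T)$.
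For a positive such function $a$, we put
\begin{equation}\label{eq-sharp}
a^\sharp\coloneqq\bigoplus_{g\in FF^{-1}}\alpha_{g^{-1}}\left(1_{Y\times U_g}\,a\right).
\end{equation}

\begin{corollary}\label{cor-stacking}
Assume that $\dim Y\leq2|F|$.
If $a,b\in M_\infty(C(Y\times K(T)))_+$ satisfy $\rank a(z)<\rank b(z)$ for all $z$, then $a^\sharp\precsim b^\sharp$.
\end{corollary}
\begin{proof}
We have
\[\rank a^\sharp(y,x)=\sum_{g\in I(x)}\rank a(y,g\cdot x),\]
and likewise for $b$.
Let $Z$ be the clopen set of all $(y,x)$ with $I(x)\neq\emptyset$.
Both $a^\sharp$ and $b^\sharp$ vanish outside $Z$.
On $Z$, we have $\rank a^\sharp+|F|\leq\rank b^\sharp$.
Since $\dim Z\leq\dim Y$, Theorem \ref{thm-Toms} applies.
\end{proof}

\section{Dynamical comparison on Villadsen algebras}\label{sec-comparison}
For a unital $C^*$-algebra $A$, we denote by $QT(A)$ the compact convex set of normalized $2$-quasitraces.
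If $A$ is exact, this is the set $T(A)$ of tracial states \cite{Haagerup}.
The \emph{rank function} of $a\in M_\infty(A)_+$ is
\[\hat a\colon QT(A)\to[0,\infty),\qquad\hat a(\tau)=d_\tau(a)=\lim_n\tau(a^{1/n}).\]
For $\eps>0$, let $f_\eps$ be the continuous function that is $0$ on $[0,\eps/2]$, affine on $[\eps/2,\eps]$ and $1$ on $[\eps,\infty)$.
Then
\begin{equation}\label{eq-f}
d_\tau((a-\eps)_+)\leq\tau(f_\eps(a))\leq d_\tau((a-\eps/2)_+),
\end{equation}
and $\tau(f_\eps(a))$ increases to $d_\tau(a)$ as $\eps\to0$.
Recall also that $\|a-b\|<\eps$ implies $(a-\eps)_+\precsim b$ \cite[Proposition 2.2]{Rordam92}.

\begin{definition}[cf. \cite{BPWZ,AVP}]\label{def-rc}
Let $\alpha$ be an action of a discrete group $H$ on a unital $C^*$-algebra $A$, and assume that the set $QT(A)^H$ of invariant quasitraces is non-empty.
We denote by $\precsim_H$ the smallest transitive relation on $M_\infty(A)_+$ with the following properties:
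\begin{enumerate}
\item\label{item-Cuntz} If $a\precsim b$, then $a\precsim_Hb$;
\item\label{item-move} We have $\bigoplus_{i=1}^kc_i\precsim_H\bigoplus_{i=1}^k\alpha_{h_i}(c_i)$ for all $c_i\in M_\infty(A)_+$ and $h_i\in H$;
\item\label{item-closed} If $(a-\eps)_+\precsim_Hb$ for all $\eps>0$, then $a\precsim_Hb$.
\end{enumerate}
For $r\geq0$, we say that $\alpha$ has \emph{$r$-comparison} if $\hat a+r<\hat b$ on $QT(A)^H$ implies $a\precsim_Hb$.
The case $r=0$ is called \emph{dynamical strict comparison}.
The \emph{dynamical radius of comparison} $\rc(A,\alpha)\in[0,\infty]$ is the infimum of all $r$ for which $\alpha$ has $r$-comparison.
For the trivial group, this is the radius of comparison $\rc(A)$.
\end{definition}

\begin{theorem}\label{thm-main}
Let $G$ be a countable group and let $\rho\in(0,\infty]$.
There is a simple unital AH-algebra $A$ with an action $\alpha$ of $G$ such that the following hold.
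\begin{enumerate}
\item\label{item-trace} There is a $G$-invariant tracial state on $A$. In particular, $A$ is stably finite.
\item\label{item-finite} For every finite subgroup $H\subset G$, we have $\rc(A,\alpha|_H)=\rho/|H|$. In particular, $\rc(A)=\rho$.
\item\label{item-infinite} For every infinite subgroup $H\subset G$, the action $\alpha|_H$ has dynamical strict comparison. In particular, $\rc(A,\alpha|_H)=0$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem-robust}
The theorem is insensitive to the precise choice of the relation $\precsim_H$.
Our upper bounds only use transitivity and the three properties in Definition \ref{def-rc}.
Our lower bound for finite $H$ only uses that $a\precsim_Hb$ implies
\begin{equation}\label{eq-norm}
\bigoplus_{h\in H}\alpha_h(a)\precsim\bigoplus_{h\in H}\alpha_h(b).
\end{equation}
This implication holds because Cuntz subequivalence over $A\rtimes_rH$ is transitive and has the three properties, and because the regular representation $A\rtimes_rH\to M_{|H|}(A)$ maps $a$ to $\bigoplus_h\alpha_{h^{-1}}(a)$.
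The theorem thus holds for every relation between $\precsim_H$ and Cuntz subequivalence over the crossed product.
\end{remark}

The first step of the proof reduces comparison by invariant quasitraces to comparison by all quasitraces.
We write $\Aff(QT(A))$ for the Banach space of continuous affine real-valued functions on $QT(A)$.

\begin{proposition}\label{prop-invariant}
Let $\alpha$ be an action of a discrete group $H$ on a simple unital $C^*$-algebra $A$ with $QT(A)^H\neq\emptyset$.
Assume the following.
\begin{enumerate}
\item\label{item-dense} Every strictly positive function in $\Aff(QT(A))$ is a uniform limit of rank functions.
\item\label{item-all} If $\hat a<\hat b$ on all of $QT(A)$, then $a\precsim_Hb$.
\end{enumerate}
Then $\alpha$ has dynamical strict comparison.
\end{proposition}
\begin{proof}
Suppose that $\hat a<\hat b$ on $QT(A)^H$ and let $\eps>0$.
By compactness, there is a $\delta>0$ with $\tau(f_\eps(a))<\tau(f_\delta(b))$ for all $\tau\in QT(A)^H$.
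In particular $f_\delta(b)\neq0$, so that $\tau(f_\delta(b))>0$ for all $\tau\in QT(A)$ by simplicity.
For small $\eta>0$, the functions
\[v(\tau)\coloneqq\tau(f_\eps(a))+\eta,\qquad w(\tau)\coloneqq\tau(f_\delta(b))-\eta\]
are therefore strictly positive on $QT(A)$ and satisfy $v<w$ on $QT(A)^H$.

Let $H$ act on $\Aff(QT(A))$ by $(hu)(\tau)=u(\tau\circ\alpha_h)$, and let $V$ be the linear span of the functions $hu-u$.
We claim that $w-v+V$ meets the open cone of strictly positive functions.
If not, the Hahn--Banach theorem gives a non-zero functional that is non-negative on this cone and non-positive on $w-v+V$.
After scaling, it is evaluation at some $\tau\in QT(A)$.
It is bounded above on $V$ and thus vanishes there, which means that $\tau$ is invariant.
But then $w(\tau)\leq v(\tau)$ is a contradiction.

We thus find $u_1,\dotsc,u_k\in\Aff(QT(A))$ and $h_1,\dotsc,h_k\in H$ with
\[\sum_{i=1}^k(h_iu_i-u_i)<w-v\quad\text{on }QT(A).\]
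By adding constants, we may assume that each $u_i$ is strictly positive.
Choose an integer $N$ with $\frac1N\sum_iu_i<\min(v,w)$, and put $v_j\coloneqq v+\frac jN(w-v)$ for $0\leq j\leq N$.
Then $v_j-\frac1N\sum_iu_i$ is strictly positive, and for $j<N$ we have
\begin{equation}\label{eq-step}
v_j-\frac1N\sum_iu_i+\frac1N\sum_ih_iu_i<v_{j+1}.
\end{equation}
Using \eqref{item-dense}, choose $c_j,c'_i\in M_\infty(A)_+$ whose rank functions are uniformly close to $v_j-\frac1N\sum_iu_i$ and to $\frac1Nu_i$, respectively.
Put
\[x_j\coloneqq c_j\oplus\bigoplus_ic'_i,\qquad y_j\coloneqq c_j\oplus\bigoplus_i\alpha_{h_i}(c'_i),\]
so that $x_j\precsim_Hy_j$.
The inequalities \eqref{eq-step} hold with a uniform margin by compactness.
If the approximations are good enough, we therefore have
\[d_\tau((a-\eps)_+)<d_\tau(x_0),\qquad d_\tau(y_j)<d_\tau(x_{j+1}),\qquad d_\tau(x_N)<d_\tau(b)\]
for all $\tau\in QT(A)$ and $j<N$.
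Now \eqref{item-all} gives
\[(a-\eps)_+\precsim_Hx_0\precsim_Hy_0\precsim_Hx_1\precsim_H\dotsb\precsim_Hx_N\precsim_Hb.\]
As $\eps$ was arbitrary, we conclude that $a\precsim_Hb$.
\end{proof}

We now build the algebra and the action.
If $G$ is trivial, this is Villadsen's construction \cite{Villadsen}; see \cite{Toms06,ELN} for the radius of comparison of algebras of that kind.

\begin{construction}\label{constr}
Fix admissible sets $E_1\subset E_2\subset\dotsb$ with union $G\setminus\{e\}$, and put $\rho_n\coloneqq\min(\rho,n)$.
We recursively choose integers $k_n\geq1$ and admissible sets $S_n\supset E_n$, and we write
\[d_n\coloneqq\lfloor\rho_nk_n\rfloor,\qquad Y_n\coloneqq(\Sph)^{d_n},\qquad X_n\coloneqq Y_n\times K(S_n).\]
The group $G$ acts trivially on $Y_n$, and we fix a compatible metric on each $X_n$.
At the same time, we choose finite lists $\Lambda_n$ of continuous equivariant maps $X_{n+1}\to X_n$.
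For $m\leq n$, let $\Lambda_{m,n}$ be the list of all composites $\lambda_m\circ\dotsb\circ\lambda_{n-1}\colon X_n\to X_m$ with $\lambda_j\in\Lambda_j$, where $\Lambda_{n,n}$ consists of the identity.

Start with $k_1=1$ and $S_1=E_1$, and suppose that $X_1,\dotsc,X_n$ and $\Lambda_1,\dotsc,\Lambda_{n-1}$ have been chosen.
Pick $\delta_n>0$ such that every map in $\bigcup_{m\leq n}\Lambda_{m,n}$ sends points of distance less than $\delta_n$ to points of distance less than $1/n$.
By Proposition \ref{prop-planting}, applied with a large set $W$, we find a finite set $P_n\subset Y_n$, an admissible set $S_{n+1}\supset S_n\cup E_{n+1}$ and a finite set $\Psi_n$ of continuous equivariant maps $K(S_{n+1})\to K(S_n)$ such that for every $x\in K(S_{n+1})$, the set
\begin{equation}\label{eq-dense}
P_n\times\{\psi(x)\mid\psi\in\Psi_n\}
\end{equation}
meets every open ball of radius $\delta_n$ in $X_n$.
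Put
\[e_n\coloneqq|P_n||\Psi_n|,\qquad l_n\coloneqq2^ne_n,\qquad k_{n+1}\coloneqq(l_n+e_n)k_n.\]
The integer $l_nd_n$ is at most $\rho_{n+1}k_{n+1}$, and hence at most $d_{n+1}$.
We can thus choose projections $\pi_1,\dotsc,\pi_{l_n}\colon Y_{n+1}\to Y_n$ onto pairwise disjoint blocks of coordinates.
Fix some $\psi_0\in\Psi_n$.
The list $\Lambda_n$ consists of the $l_n$ \emph{coordinate maps}
\[(y,x)\mapsto(\pi_j(y),\psi_0(x))\qquad(1\leq j\leq l_n)\]
and the $e_n$ \emph{evaluation maps}
\[(y,x)\mapsto(p,\psi(x))\qquad(p\in P_n,\ \psi\in\Psi_n).\]

Finally, let $A_n\coloneqq M_{k_n}(C(X_n))$ with the action $\alpha_g(a)(z)=a(g^{-1}\cdot z)$.
The unital $*$-homomorphisms
\[A_n\to A_{n+1},\qquad a\mapsto\diag(a\circ\lambda)_{\lambda\in\Lambda_n}\]
are equivariant, and we define $(A,\alpha)$ as their inductive limit.
\end{construction}

Note that $\dim X_n=2d_n$, that $k_n\to\infty$ and that $d_n/k_n\to\rho$.
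We do not need the connecting maps to be injective.
When the ambient algebra is clear, we use the same symbol for an element of $M_\infty(A_m)$ and for its images.

\begin{lemma}\label{lem-simple}
The $C^*$-algebra $A$ is simple and has a $G$-invariant tracial state.
\end{lemma}
\begin{proof}
A non-zero ideal of $A$ contains the non-zero image of some $a\in A_m$.
Let $c>0$ be the norm of this image.
Choose $n\geq m$ such that $\|a(z)-a(z')\|<c$ whenever $z,z'\in X_m$ have distance less than $1/n$.
The image of $a$ in $A_n$ has norm at least $c$, so $\|a(\lambda(z))\|\geq c$ for some $z\in X_n$ and $\lambda\in\Lambda_{m,n}$.
By the choice of $\delta_n$, the function $a\circ\lambda$ has no zero on the open $\delta_n$-ball around $z$.
Since this ball meets each of the sets \eqref{eq-dense}, the image of $a$ in $A_{n+1}$ vanishes nowhere.
It is therefore full, and the ideal contains the unit.

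By Lemma \ref{lem-measure}, each compact set $T(A_n)^G$ is non-empty.
Hence so is their inverse limit $T(A)^G$.
\end{proof}

The next three lemmas transfer information about traces to the finite stages.

\begin{lemma}\label{lem-stage}
Let $H\subset G$ be a subgroup, let $w\in M_\infty(A_m)$ be self-adjoint and let $r\in\R$.
If $\tau(w)>r$ for all $\tau\in T(A)^H$, then for all large $n$ we have $\tau(w)>r$ for all $\tau\in T(A_n)^H$.
\end{lemma}
\begin{proof}
The compact sets $\{\tau\in T(A_n)^H\mid\tau(w)\leq r\}$, for $n\geq m$, form an inverse system with empty limit.
Thus one of them is empty, and then so are all later ones.
\end{proof}

\begin{lemma}\label{lem-ranks}
Every strictly positive function in $\Aff(T(A))$ is a uniform limit of rank functions.
\end{lemma}
\begin{proof}
The functions $\tau\mapsto\tau(w)$, with $w$ self-adjoint in some $A_m$, form a subspace of $\Aff(T(A))$ that contains the constants and separates points.
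This subspace is thus dense, and it suffices to approximate a strictly positive function of this form.
By Lemma \ref{lem-stage}, for large $n$ the function $u\coloneqq\Tr\circ\,w\in C(X_n)$ is strictly positive, where $\Tr$ is the non-normalized trace on $M_{k_n}$.
With a rank-one projection $e_{11}\in M_{k_n}$, put
\[c\coloneqq\bigoplus_{0\leq j\leq\|u\|}(u-j)_+\,e_{11}\in M_\infty(A_n)_+.\]
Then $\rank c(z)=\lceil u(z)\rceil$.
Every tracial state on $A_n$ is given by integrating $\frac1{k_n}\Tr$ against a probability measure on $X_n$.
Hence $|d_\tau(c)-\tau(w)|\leq1/k_n$ for all $\tau\in T(A)$.
\end{proof}

\begin{lemma}\label{lem-gap}
Let $H\subset G$ be a finite subgroup, let $r\geq0$, and let $a,b\in M_\infty(A)_+$ satisfy $\hat a+r<\hat b$ on $T(A)^H$.
For every $\eps>0$ and all large $n$, there are $a',b'\in M_\infty(A_n)_+$ with $(a-\eps)_+\precsim a'$ and $b'\precsim b$ over $A$, such that
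\[\sum_{h\in H}\rank a'(h\cdot z)+r|H|k_n<\sum_{h\in H}\rank b'(h\cdot z)\quad\text{for all }z\in X_n.\]
\end{lemma}
\begin{proof}
By compactness, there is a $\delta>0$ such that $\tau(f_{\eps/2}(a))+r<\tau(f_\delta(b))$ for all $\tau\in T(A)^H$, and this holds with a uniform margin.
We can therefore choose $m$ and $a_0,b_0\in M_\infty(A_m)_+$ with $\|a-a_0\|<\eps/2$, $\|b-b_0\|<\delta/2$ and
\[\tau(f_{\eps/2}(a_0))+r<\tau(f_\delta(b_0))\quad\text{for all }\tau\in T(A)^H.\]
By Lemma \ref{lem-stage}, the same inequality holds on $T(A_n)^H$ for all large $n$.
Let $a'$ and $b'$ be the images of $(a_0-\eps/2)_+$ and $(b_0-\delta/2)_+$ in $M_\infty(A_n)$.
Then $b'\precsim b$, and $(a-\eps)_+\precsim a'$ because $\|a-a'\|<\eps$.
By \eqref{eq-f}, we have $d_\tau(a')+r<d_\tau(b')$ for all $\tau\in T(A_n)^H$.
It remains to apply this to the traces $c\mapsto\frac1{|H|k_n}\sum_{h\in H}\Tr c(h\cdot z)$.
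\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Let $(A,\alpha)$ be as in Construction \ref{constr}.
Simplicity and \eqref{item-trace} are the content of Lemma \ref{lem-simple}.
Since $A$ is nuclear, we have $QT(A)=T(A)$.

\eqref{item-finite}: Let $H$ be finite, and consider only those $n$ with $H\subset S_n\cup\{e\}$.
Every $x\in K(S_n)$ is then injective on $H$.
Therefore, the translates $hU$, $h\in H$, of the clopen set
\[U\coloneqq\{(y,x)\in X_n\mid x(e)<x(h)\text{ for all }h\in H\setminus\{e\}\}\]
form a partition of $X_n$.

We first prove that $\rc(A,\alpha|_H)\leq\rho/|H|$, for which we may assume $\rho<\infty$.
Suppose that $\hat a+\rho/|H|<\hat b$ on $T(A)^H$ and let $\eps>0$.
Choose $n$ and $a',b'$ as in Lemma \ref{lem-gap} with $r=\rho/|H|$.
Since $\rho k_n\geq d_n=\frac12\dim X_n$, Theorem \ref{thm-Toms} gives $\bigoplus_h\alpha_{h^{-1}}(a')\precsim\bigoplus_h\alpha_{h^{-1}}(b')$ over $A_n$.
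We cut this down by the central projection $1_U\in A_n$.
As $\alpha_{h^{-1}}(1_{hU})=1_U$, we obtain
\[a'\sim\bigoplus_{h}1_{hU}a'\precsim_H\bigoplus_{h}1_U\alpha_{h^{-1}}(a')\precsim\bigoplus_{h}1_U\alpha_{h^{-1}}(b')\precsim_H\bigoplus_{h}1_{hU}b'\sim b'.\]
Thus $(a-\eps)_+\precsim_Hb$ for all $\eps>0$, and hence $a\precsim_Hb$.

For the reverse inequality, we use Villadsen's Chern class argument.
Put
\[\gamma_n\coloneqq\prod_{j\geq n}\frac{l_j}{l_j+e_j}=\prod_{j\geq n}(1+2^{-j})^{-1},\]
so that $\gamma_n\to1$.
Let $t$ be the least integer with $t>(1-\gamma_n)d_n$, and let $p\in M_\infty(A_n)$ be a constant projection of rank $t$.
Let $q\in M_\infty(A_n)$ be a projection of rank $d_n$, depending only on the variable in $Y_n$, that represents the direct sum of the pullbacks of the Hopf line bundle along the $d_n$ coordinate projections $Y_n\to\Sph$.
Both projections are $G$-invariant.

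We claim that $p\not\precsim q$ over $A$.
Otherwise, $p$ is Murray--von Neumann subequivalent to $q$ over some $A_m$ with $m\geq n$.
Write $M\coloneqq k_m/k_n$ and $L\coloneqq l_n\dotsm l_{m-1}$, and note that $L\geq\gamma_nM$.
Of the $M$ maps in $\Lambda_{n,m}$, exactly $L$ are composites of coordinate maps.
These project $Y_m$ onto pairwise disjoint blocks of coordinates, while the remaining ones have constant $Y_n$-component.
On a slice $Y_m\times\{x\}$, the image of $q$ therefore represents a bundle $\xi\oplus\theta$, where $\xi$ is the sum of the Hopf bundles of $Ld_n$ distinct coordinates and $\theta$ is trivial of rank
\[(M-L)d_n\leq(1-\gamma_n)Md_n<tM.\]
The image of $p$ is trivial of rank $tM$.
A complement of it in $\xi\oplus\theta$ has rank less than $Ld_n$ and has the same total Chern class as $\xi$.
This is impossible, because the Chern class $c_{Ld_n}(\xi)$ is the product of the degree-two generators of $Ld_n$ distinct spheres and hence is non-zero.
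The claim follows.

Since $\bigoplus_h\alpha_h(1_Up)\sim p$ and $\bigoplus_h\alpha_h(1_Uq)\sim q$, the claim and \eqref{eq-norm} show that $1_Up\not\precsim_H1_Uq$.
On the other hand, every $\tau\in T(A)^H$ satisfies $\tau(1_U)=1/|H|$, so that
\[d_\tau(1_Uq)-d_\tau(1_Up)=\frac{d_n-t}{|H|k_n}\geq\frac{\gamma_nd_n-1}{|H|k_n}.\]
The right-hand side tends to $\rho/|H|$ as $n\to\infty$.
This proves $\rc(A,\alpha|_H)\geq\rho/|H|$.

\eqref{item-infinite}: Let $H$ be infinite.
By Proposition \ref{prop-invariant} and Lemma \ref{lem-ranks}, it is enough to show that $a\precsim_Hb$ whenever $\hat a<\hat b$ on all of $T(A)$.
Let $\eps>0$.
Lemma \ref{lem-gap}, applied to the trivial subgroup and $r=0$, gives an index $m$ and $a',b'\in M_\infty(A_m)_+$ with
\[(a-\eps)_+\precsim a',\qquad b'\precsim b,\qquad\rank a'(z)<\rank b'(z)\text{ for all }z\in X_m.\]
Since $H$ is infinite, there is a finite set $F\subset H$ with $e\in F$ and $|F|\geq d_m$.
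Choose $n\geq m$ with $FF^{-1}\subset S_n\cup\{e\}$, and let $(U_g)_{g\in FF^{-1}}$ be the partition of $K(S_n)$ from Proposition \ref{prop-towers}.

The dimension of $Y_n$ may be much larger than $2|F|$, so we treat the diagonal blocks of $a'$ and $b'$ one at a time.
Each $\lambda\in\Lambda_{m,n}$ is a product of maps $\lambda'\colon Y_n\to Y_m$ and $\lambda''\colon K(S_n)\to K(S_m)$, and thus factors as
\[X_n\xrightarrow{\ \lambda'\times\id\ }Y_m\times K(S_n)\xrightarrow{\ \id\times\lambda''\ }X_m.\]
As $\dim Y_m\leq2|F|$, Corollary \ref{cor-stacking} applies to the pullbacks of $a'$ and $b'$ to the middle space.
The operation \eqref{eq-sharp} commutes with pullback along $\lambda'\times\id$, so we get $(a'\circ\lambda)^\sharp\precsim(b'\circ\lambda)^\sharp$.
Let $a''$ and $b''$ be the images of $a'$ and $b'$ in $M_\infty(A_n)$.
Taking the direct sum over all $\lambda\in\Lambda_{m,n}$ yields $(a'')^\sharp\precsim(b'')^\sharp$.
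Since $FF^{-1}\subset H$, we conclude that
\[a''\sim\bigoplus_g1_{Y_n\times U_g}a''\precsim_H(a'')^\sharp\precsim(b'')^\sharp\precsim_H\bigoplus_g1_{Y_n\times U_g}b''\sim b''.\]
Thus $(a-\eps)_+\precsim_Hb$ for all $\eps>0$, which gives $a\precsim_Hb$.
\end{proof}

\begin{remark}
The projections $p$ and $q$ that witness $\rc(A)=\rho$ are $G$-invariant and have constant rank functions.
For large $n$, they satisfy $p\not\precsim q$, but $p\precsim_Hq$ for every infinite subgroup $H$.
The action thus removes Villadsen's obstruction without moving either of the two projections involved.
\end{remark}

We finish with the consequence for crossed products that was announced in the introduction.

\begin{corollary}\label{cor-crossed}
Let $(A,\alpha)$ be as in Theorem \ref{thm-main} and let $H\subset G$ be an infinite subgroup.
If $a,b\in M_\infty(A)_+$ satisfy $d_\tau(a)<d_\tau(b)$ for all $\tau\in T(A\rtimes_rH)$, then $a\precsim b$ over $A\rtimes_rH$.
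\end{corollary}
\begin{proof}
Every $\tau\in T(A)^H$ extends to a tracial state on $A\rtimes_rH$ via the canonical conditional expectation.
Theorem \ref{thm-main} therefore gives $a\precsim_Hb$, which implies Cuntz subequivalence over the crossed product by Remark \ref{rem-robust}.
\end{proof}

\end{document}
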